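\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\LF}{\mathcal{L}_F}
\newcommand{\LFbar}{\overline{\mathcal{L}}_F}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}

\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}

\title{Smoothness of the wave trace for the Friedlander model: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Colin de Verdi\`ere, Guillemin and Jerison proved that the wave trace of
the Friedlander model is smooth away from the closure of the length
spectrum, and that it is smooth from the right at the points $2\pi\ell$
where the lengths accumulate. We deduce both statements from one lower
bound for the gradient of a phase function. The proof needs no
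decomposition into sectors, no distinction between the terms of the
Poisson sum, and no asymptotic expansion of the Airy zeros.
\end{abstract}

\section*{Introduction}

The {\em wave trace} of a smooth, bounded, strictly convex plane domain
with Dirichlet eigenvalues $\lambda_j$ is the distribution
$\sum_j e^{it\sqrt{\lambda_j}}$. Andersson and Melrose \cite{AM} showed
that its singularities in $t>0$ lie in the closure of the {\em length
spectrum}, the set of lengths of closed billiard trajectories. Guillemin
and Melrose \cite{GM} described the singularity due to a nondegenerate
trajectory. Their description does not apply at multiples of the
perimeter, where lengths accumulate from the left. Colin de Verdi\`ere,
Guillemin and Jerison found that in two examples the trace is nonetheless
smooth from the right at these points. The first is the disk \cite{CGJ1}.
The second \cite{CGJ2} is Friedlander's operator \cite{F}
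\[
L=-\partial_x^2-(1+x)\partial_y^2,\qquad x\ge0,\quad y\in\R/2\pi\Z,
\]
with the Dirichlet condition at $x=0$.

Let $t_1=2.33\ldots<t_2<\cdots$ be the zeros of $s\mapsto\Ai(-s)$, and
let $\N=\{1,2,\dots\}$. On functions of mean zero in $y$, the spectrum of
$L$ consists of the eigenvalues $n^2+|n|^{4/3}t_m$ with $m\in\N$ and
$n\in\Z\setminus\{0\}$ (see the Appendix). The wave trace is therefore
\begin{equation}\label{trace}
Z_F(t)=2\sum_{m,n\in\N}e^{itF(t_m,n)},\qquad
F(s,\eta)=\sqrt{\eta^2+\eta^{4/3}s}\,.
\end{equation}
We give a short proof of the main theorem of \cite{CGJ2}.

\begin{theo}[Colin de Verdi\`ere, Guillemin, Jerison]\label{main}
Denote by $\LF$ the set of lengths of closed geodesics of the model
(Section \ref{sec:geodesics}).

\noindent
a) The set of limit points of $\LF$ and the set $\LFbar\setminus\LF$
are both equal to $2\pi\N$.

\noindent
b) The singular support of $Z_F$ is contained in
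$\LFbar\cup(-\LFbar)\cup\{0\}$.

\noindent
c) If $\ell\in\N$ and $\varepsilon_\ell>0$ is small enough, the
restriction of $Z_F$ to $(2\pi\ell,2\pi\ell+\varepsilon_\ell)$ has a
$C^\infty$ extension to $[2\pi\ell,2\pi\ell+\varepsilon_\ell)$.
\end{theo}

The proof in \cite{CGJ2} cuts the $(m,n)$ lattice into three sectors,
whose apertures depend on the time considered. Each sector has its own
symbol class, and in each the terms of the Poisson sum are sorted into
cases that are integrated by parts differently. The argument for the disk
in \cite{CGJ1} also proceeds by sectors and cases. We replace this by the
single inequality
\begin{equation}\label{intro}
F-\eta\le C\bigl(1+|s\,\partial_s\Phi|+|\eta\,\partial_\eta\Phi|\bigr),
\end{equation}
which holds on the whole quadrant $s,\eta\ge1/2$, with one constant for
all the phases $\Phi$ of the Poisson sum. It implies that each phase is
controlled, to all orders, by its own gradient. Repeated integration by
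parts with one operator then gives convergence of the integrals,
convergence of their sum, and smoothness in $t$, for (b) and (c) at once.

The inequality \eqref{intro} and this use of it are our contribution; the
other ingredients are known. From \cite{CGJ1,CGJ2} we take the strategy of
Poisson summation followed by non-stationary phase, and the insight that
one-sided smoothness comes from the sign of $\partial_\eta(F-\eta)$. Our
proof of the elementary part (a) is essentially theirs. Summing in the
variable $s=t_m$ rather than $m$ is the Airy--Poisson formula of
Ivanovici, Lascar, Lebeau and Planchon \cite{ILLP}; see also
\cite[Section 2.3]{ILP}. An earlier Poisson formula for a problem with
gliding rays is in \cite{BF}. We use the explicit form of $F$, so we do
not reprove the auxiliary Theorem 2 of \cite{CGJ2}, which is stated for
general symbols with the disk in view.

Section \ref{sec:geodesics} treats the length spectrum and part (a).
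Section \ref{sec:poisson} writes the trace in terms of oscillatory
integrals, Section \ref{sec:symbols} proves \eqref{intro}, and
Section \ref{sec:proof} deduces (b) and (c). The Appendix derives what we
need about the Airy function from two classical identities.

\section{Closed geodesics}\label{sec:geodesics}

Geodesics are the trajectories of the Hamiltonian
$\sqrt{\xi^2+(1+x)\eta^2}$ at energy $1$, reflected at $x=0$. The momentum
$\eta$ has a constant value $u$ along each of them. A ray with $u=0$ never
returns to the boundary, so by symmetry we take $0<u<1$. Put
\[
a(u)=\frac\pi2\,\frac{u^2}{\sqrt{1-u^2}},\qquad
b(u)=\frac u3+\frac2{3u}.
\]
On $(0,1)$, the function $a$ increases strictly from $0$ to $\infty$, and
$b$ decreases strictly from $\infty$ to $1$.

An arc leaving the boundary at time $0$ satisfies
$x=t\sqrt{1-u^2}-u^2t^2/4$ and $\dot y=(1+x)u$. It returns at time
$2\pi/a(u)$, and the mean of $\dot y$ along it is $b(u)$. Hence a closed
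geodesic with $p$ reflections and winding number $q$ has length $L_{p,q}$
given by
\begin{equation}\label{length}
L_{p,q}\,a(u)=2\pi p,\qquad L_{p,q}\,b(u)=2\pi q.
\end{equation}
For $p,q\in\N$ this system has exactly one solution $(L_{p,q},u)$, because
$a/b$ increases strictly from $0$ to $\infty$. Thus
$\LF=\{L_{p,q}:p,q\in\N\}$.

\begin{prop}\label{prop:lengths}
The set of limit points of $\LF$ is $2\pi\N$. Each $\ell\in\N$ has an
$\varepsilon_\ell\in(0,2\pi)$ for which
$[2\pi\ell,2\pi\ell+\varepsilon_\ell]\cap\LF=\emptyset$.
\end{prop}

\begin{proof}
Fix $q$ and let $p$ increase to $\infty$. Since $a(u)/b(u)=p/q$, the
number $u$ increases to $1$, so $L_{p,q}=2\pi q/b(u)$ increases strictly
to $2\pi q$. If $L_{p,q}\le T$, then $a(u)\ge2\pi/T$. This keeps $u$ away
from $0$, and so bounds $b(u)$ and $q$ in terms of $T$. Only finitely many
of the sequences $(L_{p,q})_{p\in\N}$ therefore meet $[0,T]$. It follows
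that the limit points are the numbers $2\pi q$, and that none is
approached from the right.

Finally, suppose $L_{p,q}=2\pi\ell$. Then $b(u)=q/\ell$, so $u$ is
algebraic, and so is $2\pi\ell=4p\sqrt{1-u^2}/u^2$. This contradicts the
transcendence of $\pi$.
\end{proof}

This proves Theorem \ref{main} (a).

\section{Poisson summation formula over the Airy zeros}\label{sec:poisson}

The zeros $t_m$ are counted by a smooth function, which is constructed in
the Appendix.

\begin{prop}\label{prop:airy}
There is a smooth real function $\nu$ on $(0,\infty)$ that takes integer
values exactly at the points $t_m$ and satisfies
\[
\nu'(s)=\frac{\sqrt s}{\pi\kappa(s)}.
\]
Here $\kappa$ is positive and increasing, $\kappa(s)\to1$ as
$s\to\infty$, and $(s\partial_s)^j\kappa$ is bounded for every $j\ge0$.
\end{prop}

In particular $m-1=\nu(t_m)-\nu(t_1)\le Ct_m^{3/2}$. Thus
$F(t_m,n)\ge c(m+n)^{1/3}$, and the series \eqref{trace} converges
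absolutely when paired with a test function.

Fix $\psi\in C^\infty(\R)$ equal to $0$ on $(-\infty,1/2]$ and to $1$ on
$[1,\infty)$. For $R\ge1$ set
\begin{align*}
\chi_R(s,\eta)&=\bigl(\psi(s)-\psi(s/R)\bigr)
                \bigl(\psi(\eta)-\psi(\eta/R)\bigr),\\
Z_R(t)&=2\sum_{m,n\in\N}\chi_R(t_m,n)\,e^{itF(t_m,n)}.
\end{align*}
The function $\chi_R$ has compact support in the quadrant
$Q=[1/2,\infty)^2$, so $Z_R$ is a finite sum. By dominated convergence,
$Z_R\to Z_F$ as distributions when $R\to\infty$.

In the coordinates $(\nu(s),\eta)$, the derivative $Z_R^{(k)}(t)$ is the
sum over $\Z^2$ of the smooth, compactly supported function
$2(iF)^k\chi_Re^{itF}$, extended by zero. Applying the Poisson summation
formula and returning to the variable $s$, we get
\begin{equation}\label{poisson}
Z_R^{(k)}(t)=\sum_{(p,q)\in\Z^2}\iint_Q e^{i\Phi}A\,ds\,d\eta,
\end{equation}
where
\[
\Phi=tF(s,\eta)-2\pi p\,\nu(s)-2\pi q\,\eta,\qquad A=2(iF)^k\nu'\chi_R.
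\]

\section{Symbol estimates}\label{sec:symbols}

From now on we fix an integer $\ell\ge0$ and a compact interval
\begin{equation}\label{interval}
I\subset[2\pi\ell,\,2\pi\ell+2\pi)\setminus(\LF\cup\{0\}).
\end{equation}
When $\ell\ge1$, the left endpoint of $I$ is allowed to be $2\pi\ell$.
Constants may depend on $I$ and on orders of differentiation. They never
depend on $t\in I$, $(s,\eta)\in Q$, $(p,q)\in\Z^2$ or $R\ge1$.

Let $D_1=s\partial_s$ and $D_2=\eta\partial_\eta$. For a positive function
$w$, write $f\in S(w)$ if $|D^\alpha f|\le C_\alpha w$ on $Q$ for every
multi-index $\alpha$. Both $f$ and $w$ may depend on the parameters.
(Monomial weights give product-type classes like those of \cite{CGJ2}.)
Each $D_j$ preserves $S(w)$, and the product and quotient rules give
\[
S(w_1)\,S(w_2)\subset S(w_1w_2),\qquad
w\in S(w)\ \Longrightarrow\ 1/w\in S(1/w).
\]
For example, $\chi_R\in S(1)$, because the $D_j$ commute with dilations.
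Also $\nu'\in S(\nu')$, by Proposition \ref{prop:airy} and the bound
$\kappa\ge\kappa(1/2)>0$.

Define
\[
u=\frac\eta F=(1+s\eta^{-2/3})^{-1/2}\in(0,1),\qquad
G=F-\eta=\eta\,\frac{1-u}{u}.
\]
The functions $a$ and $b$ of Section \ref{sec:geodesics} reappear in the
gradient of $G$.

\begin{prop}\label{prop:G}
On $Q$ we have $G\in S(G)$, $G\ge c(s\eta)^{1/3}$, and
\begin{equation}\label{gradG}
D_1G=\kappa(s)\,a(u)\,s\nu'(s)\ge\frac G3,\qquad
D_2G=\bigl(b(u)-1\bigr)\eta\ge\frac G3.
\end{equation}
\end{prop}

\begin{proof}
Differentiation gives $D_1u=-\frac12u(1-u^2)$ and
$D_2u=\frac13u(1-u^2)$, and hence
\[
D_1G=\frac{1+u}2\,G,\qquad D_2G=\frac{2-u}3\,G.
\]
By induction, $D^\alpha G$ is $G$ times a polynomial in $u$, so
$G\in S(G)$. The same two formulas give \eqref{gradG}, since
$\pi\kappa\,s\nu'=s^{3/2}=\eta(1-u^2)^{3/2}u^{-3}$. By \eqref{gradG}, the
function $(s\eta)^{-1/3}G$ is nondecreasing in each variable, so it is at
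least its value at $(1/2,1/2)$.
\end{proof}

The gradient of the phase is
\begin{equation}\label{gradPhi}
D_1\Phi=tD_1G-2\pi p\,s\nu',\qquad
D_2\Phi=tD_2G-(2\pi q-t)\,\eta.
\end{equation}
We take as weight its size,
\[
W=\bigl(1+(D_1\Phi)^2+(D_2\Phi)^2\bigr)^{1/2}.
\]
Part (a) of the next proposition is the inequality \eqref{intro}.

\begin{prop}\label{prop:key}
Under the hypothesis \eqref{interval}:

\noindent
a) $G\le CW$;

\noindent
b) $D_1\Phi,\,D_2\Phi\in S(W)$, and $s+\eta+|p|+|q|\le CW^3$.
\end{prop}

\begin{proof}
a) If not, there is a sequence of points $(t,s,\eta,p,q)$ along which
$W/G\to0$. Then $G\to\infty$. Moreover $D_j\Phi/(tD_jG)\to0$ for $j=1,2$,
because $D_jG\ge G/3$ and $t\ge\min I>0$. By \eqref{gradG} and
\eqref{gradPhi}, this says that
\begin{equation}\label{ratios}
\frac{2\pi p}{t\,\kappa(s)\,a(u)}\longrightarrow1,\qquad
\frac{2\pi q-t}{t\,(b(u)-1)}\longrightarrow1.
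\end{equation}
The denominators are positive. After discarding finitely many terms, so
are the numerators, and therefore $p\ge1$ and $q\ge\ell+1$. Both
numerators are then at least $2\pi(\ell+1)-\max I>0$. Hence $a(u)$ and
$b(u)-1$ are bounded away from $0$, which means that $u$ stays in a
compact subset of $(0,1)$. By \eqref{ratios} again, $p$ and $q$ are
bounded.

Pass to a subsequence on which $p$ and $q$ are constant, $t\to T\in I$ and
$u\to u_0\in(0,1)$. Then $\eta=Gu/(1-u)$ and $s=\eta^{2/3}(u^{-2}-1)$ tend
to infinity, so $\kappa(s)\to1$. In the limit, \eqref{ratios} becomes
\[
T\,a(u_0)=2\pi p,\qquad T\,b(u_0)=2\pi q.
\]
Thus $T=L_{p,q}$ by \eqref{length}, contrary to $I\cap\LF=\emptyset$.

b) By (a), $tD_jG\in S(G)\subset S(W)$. So \eqref{gradPhi} and the
triangle inequality give
\begin{equation}\label{pq}
|p|\,s\nu'+|2\pi q-t|\,\eta\le CW.
\end{equation}
Since $s\nu'\in S(s\nu')$ and $\eta\in S(\eta)$, every term in
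\eqref{gradPhi} belongs to $S(W)$. Since $s\nu'$ and $\eta$ are bounded
away from $0$ on $Q$, \eqref{pq} also gives $|p|+|q|\le CW$. Finally,
$s+\eta\le4s\eta\le CG^3\le C'W^3$.
\end{proof}

The asymmetry in Theorem \ref{main} (c) enters just after \eqref{ratios}.
For $t$ at or slightly to the right of $2\pi\ell$, the number $2\pi q-t$
cannot be both positive and small. For $t$ slightly to the left, it can.

\section{Integration by parts}\label{sec:proof}

\begin{theo}\label{thm:smooth}
If the compact interval $I$ satisfies \eqref{interval}, then $Z_F$ agrees
in the interior of $I$ with a function in $C^\infty(I)$.
\end{theo}

\begin{proof}
We use a standard device of the method of non-stationary phase (compare
\cite[Section 7.7]{H}). The operator
\[
P=W^{-2}\bigl(1-i(D_1\Phi)D_1-i(D_2\Phi)D_2\bigr)
\]
satisfies $Pe^{i\Phi}=e^{i\Phi}$. By Proposition \ref{prop:key} (b),
$W^2\in S(W^2)$, and so the coefficients of $P$ belong to $S(1/W)$. The
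transpose of $D_j$ with respect to $ds\,d\eta$ is $-D_j-1$. Hence the
transpose $P'$ of $P$ maps $S(w)$ into $S(w/W)$ for every weight $w$.

By Propositions \ref{prop:G} and \ref{prop:key}, both $F=G+\eta$ and
$\nu'\le C\sqrt s$ belong to $S(W^3)$. Thus the amplitude $A$ in
\eqref{poisson} belongs to $S(W^{3k+3})$, and $(P')^NA\in S(W^{-15})$ for
$N=3k+18$. Integrate by parts $N$ times. There are no boundary terms,
because $A\in C_c^\infty((0,\infty)^2)$ is supported in $Q$. Using
Proposition \ref{prop:key} (b) once more, we obtain for all $t\in I$ and
$R\ge1$
\[
|Z_R^{(k)}(t)|\le\sum_{(p,q)\in\Z^2}\iint_Q|(P')^NA|\,ds\,d\eta
\le C_k\sum_{(p,q)\in\Z^2}\iint_Q\frac{ds\,d\eta}{(s+\eta+|p|+|q|)^5}.
\]
The last integral equals $\frac1{12}(1+|p|+|q|)^{-3}$, so the sum is
finite. By the Arzel\`a--Ascoli theorem, $Z_R$ converges in $C^\infty(I)$
along some sequence $R\to\infty$. In the interior of $I$ the limit is
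$Z_F$, since $Z_R\to Z_F$ as distributions.
\end{proof}

Parts (b) and (c) of Theorem \ref{main} follow. A point $T>0$ outside
$\LFbar=\LF\cup2\pi\N$ is interior to an interval satisfying
\eqref{interval}. Together with $Z_F(-t)=\overline{Z_F(t)}$, this gives
(b). For (c), take $I=[2\pi\ell,2\pi\ell+\varepsilon_\ell]$, which
satisfies \eqref{interval} by Proposition \ref{prop:lengths}.

\section*{Appendix: Airy functions}

Let $\Ai$ and $\Bi$ be the standard real solutions of $f''(z)=zf(z)$. We
quote two classical identities, valid for all real $z$
\cite[Sections 9.2 and 9.11]{DLMF}:
\begin{gather}
\Ai(z)\Bi'(z)-\Ai'(z)\Bi(z)=\frac1\pi,\label{wronskian}\\
\Ai(z)^2+\Bi(z)^2=\pi^{-3/2}\int_0^\infty e^{zr-r^3/12}\,\frac{dr}{\sqrt r}.
\label{modulus}
\end{gather}

\begin{proof}[Proof of Proposition \ref{prop:airy}]
For $s>0$ write
\[
\Bi(-s)+i\Ai(-s)=M(s)\,e^{i\pi\nu(s)},
\]
with $M>0$ and $\nu$ smooth and real. Then $\nu(s)\in\Z$ exactly when
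$\Ai(-s)=0$, and \eqref{wronskian} gives $\nu'=1/(\pi^2M^2)$. Replacing
$r$ by $r/s$ in \eqref{modulus}, we find
\[
M(s)^2=\frac{\kappa(s)}{\pi\sqrt s},\qquad
\kappa(s)=\frac1{\sqrt\pi}\int_0^\infty e^{-\rho}\,e^{-r}\,\frac{dr}{\sqrt r},
\qquad \rho=\frac{r^3}{12s^3}.
\]
This is the stated formula for $\nu'$. The function $\kappa$ is positive,
and by monotone convergence it increases to $\Gamma(1/2)/\sqrt\pi=1$.
Finally, $(s\partial_s)^je^{-\rho}=(-3\rho\,\partial_\rho)^je^{-\rho}$ is a
polynomial in $\rho$ times $e^{-\rho}$. It is bounded for $\rho\ge0$, so
$(s\partial_s)^j\kappa$ is bounded.
\end{proof}

We close by recalling where the eigenvalues in \eqref{trace} come from. On
functions $f(x)e^{iny}$ with $n\ne0$, the operator $L$ acts as
$-\partial_x^2+n^2(1+x)$, which has compact resolvent. The substitution
$z=|n|^{2/3}x-s$ turns the equation for the eigenvalue $n^2+|n|^{4/3}s$
into Airy's equation. The square integrable solutions are thus the
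multiples of $\Ai(|n|^{2/3}x-s)$, and the Dirichlet condition selects
$s=t_m$.

\end{document}
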